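\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{ques}{Question}[section]
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\vpd}{vpd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\CI}{\operatorname{CI-dim}}
\newcommand{\CIs}{\operatorname{CI^{*}-dim}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bff}{\mathbf f}
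\newcommand{\bz}{\mathbf z}

\begin{document}

\title[Quasi-deformations and virtual projective dimension]{Quasi-deformations, virtual projective dimension and complete intersection dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, over every field, an Artinian Gorenstein local algebra with a cyclic module of finite complete intersection dimension whose virtual projective dimension and upper complete intersection dimension are infinite. We also show that finite virtual projective dimension does not localize. These results follow from a universality theorem: the flat extension in a quasi-deformation can be forced to solve any prescribed system of polynomial equations. In the positive direction, the flat extension can always be chosen module-finite over a complete local ring whose residue field has characteristic zero or is $F$-finite. The locus of finite complete intersection dimension is open for algebras essentially of finite type over such a ring, over a field, or over $\ZZ$.
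\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The complete intersection dimension of Avramov, Gasharov and Peeva \cite{AGP} singles out modules whose resolutions behave like resolutions over a complete intersection. A finitely generated module $M$ over a local ring $R$ has $\CI_R(M)<\infty$ if there are local homomorphisms
\[
R\longrightarrow R'\longleftarrow Q
\]
such that the first is flat, the second is surjective with kernel generated by a regular sequence, and $\pd_Q(M\otimes_RR')<\infty$. We call such a diagram a \emph{witness} for $M$.

Two related invariants restrict the flat map. Avramov's earlier virtual projective dimension \cite{Av} allows only completion, preceded by an enlargement of the residue field if that field is finite. Takahashi's upper complete intersection dimension \cite{Tak} allows flat maps with regular closed fiber. Thus
\begin{equation}\label{Implications}
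\vpd_R(M)<\infty\ \Longrightarrow\ \CIs_R(M)<\infty\ \Longrightarrow\ \CI_R(M)<\infty .
\end{equation}
These definitions raise the following questions which, to our knowledge, have remained open.

\begin{ques}\label{QuestionOne}
Can either implication in \eqref{Implications} be reversed? Does finiteness of virtual projective dimension localize, as finiteness of complete intersection dimension does?
\end{ques}

\begin{ques}\label{QuestionTwo}
How far can the flat map in a witness be simplified? Can its closed fiber be made a complete intersection? Can the map be made module-finite when $R$ is complete?
\end{ques}

The closed fiber can be made Artinian by localizing, and Sather-Wagstaff \cite[Theorem F]{SW} proved that it can be made Artinian and Gorenstein. The lack of further control is a recurring obstacle. Tavanfar \cite{Tav} proved that a local ring with a test module of finite complete intersection dimension is a complete intersection, and most of that proof is concerned with the residue field extension of $R\to R'$. Dey, Ferraro and Gheibi \cite{DFG} identify the same map as the difficulty in comparing complete intersection dimension with quasi-projective dimension. Other results, such as those of \cite{SLW}, have been proved for the upper dimension only.

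This paper answers all parts of Question \ref{QuestionOne} negatively (Corollaries \ref{CorArtinian} and \ref{CorLocalization}). The answers come from Theorem \ref{Universality}. For every local ring $\Lambda$ and every finitely generated $\Lambda$-algebra $S$, it provides a finite free local $\Lambda$-algebra $R$ and a cyclic $R$-module $M$ with the following property. A flat local $\Lambda$-algebra receiving a map from $S$ yields a witness for $M$, and every witness for $M$ yields such an algebra, with the same closed fiber. It follows that the Gorenstein fibers in Sather-Wagstaff's theorem cannot be improved to complete intersections (Corollary \ref{CorNonCI}). It also follows that finiteness of virtual projective dimension is undecidable over some fields (Corollary \ref{CorPoints}).

The last part of Question \ref{QuestionTwo} has a positive answer when the residue field has characteristic zero or is $F$-finite (Corollary \ref{CorFinite}). We do not know whether this hypothesis can be removed for all complete local rings. The same method shows that the locus of finite complete intersection dimension is open over a large class of rings (Corollary \ref{CorOpen}). Taken together, the two halves of the paper show that the existence of small Cohen--Macaulay algebras is a special case of the finiteness problem for complete intersection dimension (Corollary \ref{CorSmallCM}).

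Section 2 contains the positive results. Its use of Popescu's theorem, followed by descent of exactness through a Koszul complex, is adapted from the proof of \cite[Lemma 4.2.4]{Tav}. Section 3 contains the construction, which is in the spirit of Vakil's Murphy's law for deformation spaces \cite{Vak}. Our modules are quotients by exact zero-divisors. Such quotients were already known to have infinite complete intersection dimension in some cases \cite{AHS}.

\section{Witnesses of finite type}

In this section we replace an arbitrary witness by one whose flat map is of finite type. The main results are Corollary \ref{CorOpen} and Corollary \ref{CorFinite}.

\subsection{Preliminaries}

\begin{conv}
Rings are commutative, and local rings are Noetherian. The maximal ideal and the residue field of a local ring $R$ are written $\fm_R$ and $K_R$. A field $k$ of characteristic $p>0$ is \emph{$F$-finite} if $[k:k^p]<\infty$. A complex in non-negative degrees is \emph{acyclic} if its homology vanishes in positive degrees.
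\end{conv}

\begin{defi}
A \emph{deformation} of a local ring $R'$ is a surjection of local rings $Q\to R'$ whose kernel is generated by a regular sequence. Let $M$ be a finitely generated module over a local ring $R$.
\begin{enumerate}
\item[(i)] $\CI_R(M)$ is the infimum of $\pd_Q(M\otimes_RR')-\pd_Q(R')$ over all witnesses $R\to R'\leftarrow Q$ for $M$.
\item[(ii)] $\CIs_R(M)$ is the same infimum over the witnesses whose closed fiber $R'/\fm_RR'$ is regular.
\item[(iii)] Let $\widetilde R$ be $\widehat R$ if $K_R$ is infinite, and the completion of $R[X]_{\fm_RR[X]}$ otherwise. Then $\vpd_R(M)$ is the infimum of $\pd_Q(M\otimes_R\widetilde R)$ over all deformations $Q\to\widetilde R$.
\end{enumerate}
\end{defi}

Completing $Q$ and $R'$ turns a witness into a witness.

\begin{fact}\label{Slicing}
\emph{(\cite[Corollary to Theorem 22.5]{Mat})} Let $R\to R'$ be a flat local homomorphism, and let $\bz$ be a sequence in $\fm_{R'}$ that is regular on $R'/\fm_RR'$. Then $\bz$ is $R'$-regular and $R'/(\bz)$ is flat over $R$.
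\end{fact}

In this situation the Koszul complex $K(\bz;R')$ is a flat resolution of a flat $R$-module. Hence $\bz$ is also regular on $M\otimes_RR'$ for every non-zero finitely generated $R$-module $M$.

We use $I$-smoothness in the sense of \cite[\S28]{Mat}.

\begin{fact}\label{Smoothness}
\begin{enumerate}
\item[(i)] If $V\to W$ is a flat local homomorphism whose closed fiber is geometrically regular over $K_V$, then $W$ is $\fm_W$-smooth over $V$ \emph{\cite[Tag 07NQ]{Stacks}}. In particular, a regular local ring $W$ is $\fm_W$-smooth over $\ZZ$ if it contains $\mathbb Q$, or if some prime number lies in $\fm_W\setminus\fm_W^2$.
\item[(ii)] Let $W$ be a local ring that is $\fm_W$-smooth over $\ZZ$, and let $J$ be a proper ideal of a complete local ring $Q$. Every local homomorphism $W\to Q/J$ lifts to $Q$ \emph{\cite[Tag 07NJ]{Stacks}}.
\item[(iii)] A local homomorphism $V\to W$ of complete local rings is regular if $W$ is $\fm_W$-smooth over $V$ \emph{(Andr\'e; \cite[Tag 07PM]{Stacks})}.
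\item[(iv)] If $V\to W$ is a regular homomorphism of Noetherian rings, then $W$ is a filtered colimit of smooth $V$-algebras of finite type \emph{(Popescu; \cite[Tag 07GC]{Stacks})}.
\end{enumerate}
\end{fact}

Given a homomorphism $B\to T$, call a finitely generated $B$-module $N$ \emph{transversal} if $\Tor^B_i(N,T)=0$ for all $i>0$.

\begin{lem}\label{Descent}
Let $B\to T$ be a local homomorphism of regular local rings with $T$ complete. Let $C$ be a complex of transversal $B$-modules in non-negative degrees. If $C\otimes_BT$ is acyclic, then $C$ is acyclic and $H_0(C)$ is transversal.
\end{lem}

\begin{proof}
By \cite[(1.1)]{AFH} there is a factorization $B\to B'\to T$ in which the first map is flat and local with regular closed fiber, and the second is surjective. Both $B'$ and $T$ are regular, so $T=B'/(\mathbf x)$ for a regular sequence $\mathbf x$. Hence
\[
C\otimes_BT\simeq C\otimes_B^{\mathbf L}T\simeq (C\otimes_BB')\otimes_{B'}K(\mathbf x;B').
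\]
For any $B'$-complex $E$ and any $x\in B'$, the module $H_i(E)/xH_i(E)$ embeds in $H_i(E\otimes_{B'}K(x;B'))$. Nakayama's lemma and induction on the length of $\mathbf x$ therefore give $H_i(C\otimes_BB')=0$ for $i>0$. By faithful flatness $C$ is acyclic. The display then shows that $H_0(C)$ is transversal.
\end{proof}

\subsection{Descent of a witness}

The flat map in the factorization of \cite{AFH} need not be regular when the residue field extension is inseparable. The next lemma, which may be known to experts, supplies a substitute.

\begin{lem}\label{Factorization}
Let $P\to Q$ be a local homomorphism with $P$ excellent and $Q$ complete. Assume that $k=K_P$ has characteristic zero or is $F$-finite. Then there is a factorization $P\to T\to Q$ into local homomorphisms such that $T$ is complete, $P\to T$ is regular and $T\to Q$ is surjective.
\end{lem}

\begin{proof}
Since $P\to\widehat P$ is regular, we may assume that $P$ is complete. Put $K=K_Q$. In characteristic zero, let $V$ be a coefficient field of $P$, and let $C$ be a coefficient field of $Q$ containing the image of $V$ \cite[Theorem 28.3]{Mat}. In positive characteristic, let $V=\ZZ$ and let $C$ be a Cohen ring of $K$. In both cases there is a surjection of $V$-algebras $W=C[[z_1,\dots,z_d]]\to Q$. The ring $W$ is $\fm_W$-smooth over $V$ by Fact \ref{Smoothness}(i), and $\dim_k\Omega_{k/V}<\infty$.

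Let $E=P\otimes_VW$, and let $\mathfrak M$ be the kernel of $E\to Q\to K$. The kernel $\mathfrak N$ of $k\otimes_VK\to K$ satisfies $\mathfrak N/\mathfrak N^2\cong\Omega_{k/V}\otimes_kK$. Since $\fm_P$ and $\fm_W$ are finitely generated, $\mathfrak M/\mathfrak M^2$ is finite-dimensional over $K$. Therefore $T=\varprojlim E/\mathfrak M^n$ is a complete Noetherian local ring with $T/\fm_T^n=E/\mathfrak M^n$ for all $n$ \cite[$0_{\mathrm I}$, 7.2.7 and 7.2.8]{EGA}. The surjection $E\to Q$ extends to $T$.

By base change, $E$ is $\fm_WE$-smooth over $P$, and hence $\mathfrak M$-smooth. The latter property depends only on the quotients $E/\mathfrak M^n$. So $T$ is $\fm_T$-smooth over $P$, and Fact \ref{Smoothness}(iii) applies.
\end{proof}

\begin{prop}\label{LocalModel}
Let $P$ be an excellent regular local ring that is $\fm_P$-smooth over $\ZZ$, and whose residue field has characteristic zero or is $F$-finite. Let $M$ be a finitely generated module over $R=P/I$ with $\CI_R(M)<\infty$. Then $M$ has a witness $R\to R_1\leftarrow Q_1$ consisting of $P$-algebra homomorphisms, with $Q_1$ essentially of finite type over $P$.
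\end{prop}

\begin{proof}
Choose a witness $R\to R'\leftarrow Q$ with $Q$ complete. Lift $P\to R'$ to $Q$ by Fact \ref{Smoothness}(ii), and factor the lift as $P\to T\to Q$ by Lemma \ref{Factorization}. The ring $T$ is regular, so $Q=T/J$ has a finite free resolution $G$ over $T$ with $G_0=T$. Let $\bff$ be a sequence in $\fm_T$ that lifts a regular sequence defining $R'$. Then $IT\subseteq J+(\bff)$.

By Fact \ref{Smoothness}(iv) and localization, $T$ is a filtered colimit of regular local rings $B$, essentially of finite type over $P$, with each $B\to T$ local. The preceding data involve finitely many elements and equations. Thus for some $B$ there is a finite free complex $G_B$ with $(G_B)_0=B$ and $G_B\otimes_BT=G$, and there is a preimage of $\bff$ in $\fm_B$, again written $\bff$, such that
\[
IQ_1\subseteq(\bff)Q_1,\qquad\text{where } Q_1=H_0(G_B).
\]
So $R_1=Q_1/(\bff)$ is a local $R$-algebra, $Q_1\otimes_BT=Q$, and $R_1\otimes_BT=R'$ as $R$-algebras.

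We apply Lemma \ref{Descent} three times. Applied to $G_B$, it shows that $Q_1$ is transversal. Applied to $K(\bff;Q_1)$, it then shows that $\bff$ is $Q_1$-regular and that $R_1$ is transversal. Finally, let $F$ be a resolution of a finitely generated $R$-module $N$ by finite free modules. The complex $F\otimes_RR'$ is acyclic, so $F\otimes_RR_1$ is acyclic and $N\otimes_RR_1$ is transversal. As $N$ is arbitrary, $R_1$ is flat over $R$.

Let $L$ be a minimal free resolution of $M\otimes_RR_1$ over $Q_1$. This module and the terms of $L$ are transversal. Hence $L\otimes_BT=L\otimes_{Q_1}Q$ is a minimal free resolution of $M\otimes_RR'$ over $Q$. It has finite length, and therefore so does $L$.
\end{proof}

\subsection{Openness and module-finite witnesses}

\begin{thm}\label{FiniteType}
Let $R$ be essentially of finite type over $\ZZ$, over a field, or over a complete local ring whose residue field has characteristic zero or is $F$-finite. Let $M$ be a finitely generated $R$-module and let $\fp$ be a prime with $\CI_{R_\fp}(M_\fp)<\infty$. Then there are a Noetherian ring $Q$, a sequence $\bff$ in $Q$ with acyclic Koszul complex, and a flat homomorphism of finite type $R\to R'=Q/(\bff)$, such that $\fp$ is in the image of $\Spec R'$ and $\pd_Q(M\otimes_RR')<\infty$.
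\end{thm}

\begin{proof}
Suppose first that the base ring is $\ZZ$ or a complete local ring as in the statement. Write $R=P/I$, where $P$ is a localization of a polynomial ring over $\ZZ$ or over $C[[x_1,\dots,x_d]]$. Here $C$ is a field of characteristic zero or a Cohen ring of an $F$-finite field. The ring $P$ is excellent, regular and flat over $\ZZ$. For each prime number $p$, the ring $P/pP$ is regular and is finite over its subring of $p$-th powers. So every local ring of $P$ satisfies the hypotheses of Proposition \ref{LocalModel}.

Apply that proposition to $M_\fp$, and write $Q_1=Q_\fq$ with $Q$ of finite type over $P$. After multiplication by units, the regular sequence defining $R_1$ comes from a sequence $\bff$ in $\fq$. Consider the following four conditions: $IQ\subseteq(\bff)$; $K(\bff;Q)$ is acyclic; $Q/(\bff)$ is flat over $R$; and $\pd_Q(M\otimes_RQ/(\bff))<\infty$. They hold at $\fq$, so they hold after inverting an element outside $\fq$. For flatness this is \cite[Theorem 24.3]{Mat}.

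It remains to treat a localization $R$ of $k[\bz]/I$, where $k$ is an arbitrary field of characteristic $p>0$. There is a finitely generated subfield $k_0\subseteq k$ such that $I$ is extended from an ideal $I_0$ of $k_0[\bz]$ and $M=M_0\otimes_{R_0}R$ for a finitely generated module $M_0$ over $R_0=k_0[\bz]/I_0$. Since $R_0\to R$ is flat, a witness for $M_\fp$ gives a witness for $M_0$ at $\fp\cap R_0$. Let $C_0\to C$ be a flat map of Cohen rings lifting $k_0\subseteq k$ \cite[Theorem 29.1]{Mat}. The field $k_0$ is $F$-finite, so the first case provides a ring $Q_0$ of finite type over $P_0=C_0[\bz]$. We have $R=R_0\otimes_{P_0}P$ for a localization $P$ of $C[\bz]$. The ring $Q=Q_0\otimes_{P_0}P$ is Noetherian and has the required properties by flat base change.
\end{proof}

\begin{cor}\label{CorOpen}
For $R$ as in Theorem \ref{FiniteType} and any finitely generated $R$-module $M$, the set
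$\{\fp\in\Spec R:\CI_{R_\fp}(M_\fp)<\infty\}$ is open.
\end{cor}

\begin{proof}
In Theorem \ref{FiniteType}, the image of $\Spec R'$ is open because $R\to R'$ is flat and of finite type. Localizing $Q$ gives a witness at each point of this image.
\end{proof}

\begin{cor}\label{CorFinite}
Let $R$ be a complete local ring whose residue field has characteristic zero or is $F$-finite. Every finitely generated $R$-module $M$ with $\CI_R(M)<\infty$ has a witness $R\to R''\leftarrow Q''$ in which $R''$ is a finite free $R$-module.
\end{cor}

\begin{proof}
We use the standard construction of quasi-sections \cite[IV, 17.16]{EGA}. We may assume $M\ne0$. Apply Theorem \ref{FiniteType} with $\fp=\fm_R$. The ring $R'/\fm_RR'$ is a non-zero finitely generated $K_R$-algebra. Its Cohen--Macaulay locus is open and non-empty, so it contains a closed point. Localize $Q$ and $R'$ at this point. Then $K_{R'}$ is finite over $K_R$.

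Choose a sequence $\bz$ in $Q$ that lifts a system of parameters of $R'/\fm_RR'$. By Fact \ref{Slicing}, $\bz$ is regular on $R'$ and on $M\otimes_RR'$, and $R'/(\bz)$ is flat over $R$. The sequence $\bff,\bz$ is $Q$-regular, and hence so is $\bz,\bff$. Reducing a finite free resolution of $M\otimes_RR'$ modulo $\bz$ shows that $R\to R'/(\bz)\leftarrow Q/(\bz)$ is a witness. Let $R''$ and $Q''$ be the completions of these two rings. Then $R''/\fm_RR''$ is finite-dimensional over $K_R$. By \cite[Theorem 8.4]{Mat}, $R''$ is finite over $R$, and being flat it is free.
\end{proof}

\begin{rem}
The proof of \cite[Corollary 3.4.4]{Tav} passes to a weakly regular extension of $R$ in order to make $R'$ module-finite. For the residue fields covered by Corollary \ref{CorFinite}, it is enough to pass to the completion.
\end{rem}

\section{Witnesses and polynomial equations}

In this section we encode a system of equations in a local ring and a cyclic module. The equations appear as the obstruction to lifting two commuting matrices to a deformation. The main result is Theorem \ref{Universality}, and the last subsection applies it to the questions of the introduction.

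\subsection{Preliminaries}

Elements $y,y'\in\fm_R$ form an \emph{exact pair} if $(0:_Ry)=y'R$ and $(0:_Ry')=yR$. In that case the minimal free resolution of $R/yR$ has rank one in each degree, and its differentials alternate between $y$ and $y'$.

\begin{lem}\label{CodimOne}
Let $y,y'$ be an exact pair in $R$, and let $R\to R'\leftarrow Q_0$ be a witness for $R/yR$. Then there are a deformation $Q\to R'$ and lifts of $y,y'$ to $Q$ whose product is a non-zerodivisor generating the kernel of $Q\to R'$.
\end{lem}

\begin{proof}
Let $t_1,\dots,t_c$ be a regular sequence in $Q_0$ defining $R'$. Lift $y,y'$ to $Q_0$ and write $yy'=\sum a_jt_j$. Following Tate \cite{Tate}, adjoin to $Q_0$ exterior variables $T_1,\dots,T_c,U$ of degree one and a divided power variable $V$ of degree two, with
\[
\partial T_j=t_j,\qquad \partial U=y,\qquad \partial V=y'U-\textstyle\sum a_jT_j .
\]
The map $Q_0\langle T_1,\dots,T_c\rangle\to R'$ is a quasi-isomorphism. Filtering by the degree in $U,V$ shows that $Q_0\langle T_1,\dots,T_c,U,V\rangle\to R'\langle U,V\rangle$ is one too. The target is the periodic resolution of $R'/yR'$. If all $a_j$ lay in $\fm_{Q_0}$, the source would be an infinite minimal free resolution of $R'/yR'$ over $Q_0$, which is impossible. So we may assume that $a_1$ is a unit, and we take $Q=Q_0/(t_2,\dots,t_c)$.
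\end{proof}

\begin{fact}\label{Cubes}
Let $X_1,X_2$ be commuting endomorphisms of an abelian group $W$, with $X_1^3=X_2^3=0$. On $W[x_1,x_2]/(x_1^3,x_2^3)$ consider the operators
\[
\delta_i=x_i-X_i,\qquad \sigma_i=x_i^2+x_iX_i+X_i^2 .
\]
If $\delta_1b_2=\delta_2b_1$ and $\sigma_1b_1=\sigma_2b_2=0$, then $(b_1,b_2)=(\delta_1b,\delta_2b)$ for some $b$.
\end{fact}

\begin{proof}
Consider first one variable. On $W[x]$ the operators $\delta$ and $\sigma$ are injective, being monic, and $\delta\sigma=\sigma\delta=x^3$. Hence on $W[x]/(x^3)$ we have $\ker\sigma=\operatorname{im}\delta$ and $\ker\delta=\operatorname{im}\sigma=\sigma W$. Moreover, $\sigma$ is injective on $W$.

Apply this to $x_1$ and the group $W_2=W[x_2]/(x_2^3)$. We get $b_1=\delta_1c$ for some $c$, and after subtracting $(\delta_1c,\delta_2c)$ we may assume $b_1=0$. Then $\delta_1b_2=0$, so $b_2=\sigma_1c'$ with $c'\in W_2$. From $\sigma_1\sigma_2c'=0$ we get $\sigma_2c'=0$, so $c'=\delta_2c''$. Take $b=\sigma_1c''$.
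\end{proof}

\subsection{The ring attached to a system of equations}

Fix a local ring $\Lambda$ and a finitely generated $\Lambda$-algebra $S$. By introducing unknowns for monomials, we can present $S$ by equations of degree at most two. Thus
\begin{equation}\label{Presentation}
S=\Lambda[U_1,\dots,U_e]/\big(h_l(1,U_1,\dots,U_e):1\le l\le s\big),\qquad
h_l=\sum_{(\alpha,\beta)\in\Delta}c_{l\alpha\beta}U_\alpha U_\beta,
\end{equation}
where $\Delta=\{(\alpha,\beta):0\le\alpha\le\beta\le e\}$ and $c_{l\alpha\beta}\in\Lambda$.

\begin{nota}
Choose $m$ with $\binom m2\ge|\Delta|+(s+1)(s+2)$, and give the polynomial ring
\[
\Gamma=\Lambda[y_0,\dots,y_e,\ y'_0,\dots,y'_e,\ z_1,\dots,z_m]
\]
its standard grading. Let $A$ be the quotient of $\Gamma$ by the \emph{defining quadrics}
\[
f_\alpha=y_\alpha y'_\alpha,\qquad g_\alpha=y_\alpha^2+(y'_\alpha)^2+y_\alpha z_1,\qquad z_\mu^2
\qquad(0\le\alpha\le e,\ 1\le\mu\le m).
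\]
We call the monomials $y_\alpha y_\beta$, $y'_\alpha y'_\beta$ and $z_\mu z_\nu$, where $\alpha\le\beta$ and $\mu<\nu$, \emph{distinguished}.
\end{nota}

\begin{lem}\label{RingA}
\begin{enumerate}
\item[(i)] The defining quadrics form a regular sequence in the localization of $\Gamma$ at $\fm_\Lambda+\Gamma_+$. The ring $A$ is local, and it is finite and free over $\Lambda$ with complete intersection closed fiber.
\item[(ii)] The elements $y_0,y'_0$ form an exact pair in $A$.
\item[(iii)] The distinguished monomials are $\Lambda$-linearly independent in $A$.
\end{enumerate}
\end{lem}

\begin{proof}
There are as many quadrics as variables, and over any field their only common zero is the origin. So they form a regular sequence over $K_\Lambda$. By Nakayama's lemma $A_d=0$ for $d\gg0$, so $A$ is local and finite over $\Lambda$. The rest of (i) follows from Fact \ref{Slicing}. Part (ii) holds because $y_0y_0'$ is a non-zerodivisor modulo the other quadrics. For (iii), the monomials $y_\alpha y'_\alpha$, $y_\alpha z_1$ and $z_\mu^2$ are not distinguished, and each occurs in exactly one defining quadric, with coefficient $1$.
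\end{proof}

\begin{nota}
Let $V=\{0,\dots,s\}$ and let $V^*=\{0^*,\dots,s^*\}$ be a copy of it. We define two square matrices over $\Gamma$, with rows and columns indexed by $V\sqcup\Delta\sqcup V^*$:
\[
X_i=\begin{pmatrix}0&C_i&E_i\\0&0&C_i^{\mathsf T}\\0&0&0\end{pmatrix}\qquad(i=1,2).
\]
Their size is denoted by $r$. For $1\le l\le s$ put
\[
C_1(0,(\alpha,\beta))=y_\alpha y_\beta,\qquad C_1(l,(\alpha,\beta))=0,\qquad
C_2(l,(\alpha,\beta))=c_{l\alpha\beta}\,y'_\alpha y'_\beta .
\]
The blocks $E_1,E_2$ are symmetric. Their entries on and above the diagonal, together with the entries in row $0$ of $C_2$, are pairwise distinct monomials $z_\mu z_\nu$ with $\mu<\nu$.
\end{nota}

We have $X_i^3=0$. The commutator $[X_1,X_2]$ is concentrated in its upper right block, which is $C_1C_2^{\mathsf T}-C_2C_1^{\mathsf T}$. Hence its only possibly non-zero entries are
\begin{equation}\label{Commutator}
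[X_1,X_2](0,l^*)=h_l(f_0,\dots,f_e)=-[X_1,X_2](l,0^*)\qquad(1\le l\le s).
\end{equation}
The monomials in the variables $z_\mu$ do not occur in this formula. Their purpose is to restrict the solutions of the linearized equation. For matrices $Y_1,Y_2$ of size $r$, put
\[
L(Y_1,Y_2)=[X_1,Y_2]+[Y_1,X_2].
\]
Call a matrix $Y$ \emph{special} if, after subtracting the scalar matrix $Y(0,0)\cdot\mathrm{Id}$, it satisfies
\[
Y(0,\gamma)=0\quad(\gamma\in V),\qquad Y(\gamma,l^*)=0\quad(\gamma\notin V,\ 1\le l\le s).
\]
Linear combinations of special matrices are special.

\begin{lem}\label{Linearized}
\begin{enumerate}
\item[(i)] Let $Y_1,Y_2$ be matrices over $\Lambda$ with $L(Y_1,Y_2)=0$ over $A$. Then $L(Y_1,Y_2)=0$ over $\Gamma$, and $Y_1,Y_2$ are special.
\item[(ii)] If $Y_1,Y_2$ are special matrices over any ring, then $[Y_1,Y_2](0,l^*)=0$ for $1\le l\le s$.
\end{enumerate}
\end{lem}

\begin{proof}
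Scalar matrices do not affect commutators, so in both parts we may assume $Y_i(0,0)=0$.

(i) The entries of $L(Y_1,Y_2)$ are $\Lambda$-linear combinations of distinguished monomials. By Lemma \ref{RingA}(iii) they vanish in $\Gamma$. For $1\le l\le s$, the entry in position $(0,l^*)$ is
\[
\sum_{\gamma\notin V}\big(X_1(0,\gamma)Y_2(\gamma,l^*)-X_2(0,\gamma)Y_1(\gamma,l^*)\big)
+\sum_{\gamma\in(V\setminus\{0\})\sqcup\Delta}\big(Y_1(0,\gamma)X_2(\gamma,l^*)-Y_2(0,\gamma)X_1(\gamma,l^*)\big).
\]
The entries $X_i(0,\gamma)$ with $\gamma\notin V$ and the entries $X_i(\gamma,l^*)$ with $\gamma\in V\setminus\{0\}$ are pairwise distinct monomials in the variables $y_\alpha$ and $z_\mu$. The remaining terms involve only the variables $y'_\alpha$. Comparing coefficients shows that $Y_1$ and $Y_2$ are special.

(ii) Each product $Y_i(0,\gamma)Y_j(\gamma,l^*)$ has a vanishing factor.
\end{proof}

\begin{defi}\label{RingR}
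Let $D$ be a $\Gamma$-algebra in which $h_l(f_0,\dots,f_e)=0$ for all $l$, so that $X_1$ and $X_2$ commute over $D$. Put
\[
B=D[x_1,x_2]/(x_1^3,x_2^3).
\]
Then $\Hom_D(B,D)=Bw$ is a free $B$-module of rank one, where $w$ takes the coefficient of $x_1^2x_2^2$. Let $N$ be a free $D$-module of rank $r$, and write its basis as a column $n=(n_\gamma)$. The formulas $x_in=X_in$ make $N$ a $B$-module. Give $N$ the perfect symmetric $D$-bilinear form $\langle\ ,\ \rangle$ with matrix
\[
J=\begin{pmatrix}0&0&\mathrm{Id}\\0&\mathrm{Id}&0\\\mathrm{Id}&0&0\end{pmatrix}.
\]
The matrices $X_iJ$ are symmetric, so $B$ acts on $N$ by self-adjoint maps. Consequently the rule $v\cdot v'=(b\mapsto\langle bv,v'\rangle)$ is a symmetric $B$-bilinear map $N\times N\to Bw$. It makes
\[
\mathcal R(D)=B\oplus N\oplus Bw
\]
a commutative graded ring, with the three summands in degrees $0,1,2$.
\end{defi}

The ring $\mathcal R(D)$ is finite and free over $D$, and its formation commutes with base change. It is local if $D$ is, because the ideal generated by $x_1,x_2,N,w$ is nilpotent with quotient $D$. The functional $(b,v,\lambda)\mapsto\lambda(1)$ gives a perfect pairing on $\mathcal R(D)$, so $\Hom_D(\mathcal R(D),D)\cong\mathcal R(D)$ as $\mathcal R(D)$-modules.

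\subsection{The universality theorem}

Since the $f_\alpha$ vanish in $A$, we can set
\[
R=\mathcal R(A),\qquad M=R/y_0R .
\]
Let $R_+$ be the ideal generated by $A_+,x_1,x_2,N$ and $w$. It is nilpotent and $R/R_+=\Lambda$. By Lemma \ref{RingA} and the preceding paragraph, $R$ is a finite free local $\Lambda$-algebra with Gorenstein closed fiber, and $y_0,y'_0$ is an exact pair in $R$. In particular, $R$ is Gorenstein if $\Lambda$ is, and all Betti numbers of $M$ equal $1$. For a fixed presentation \eqref{Presentation}, the construction commutes with base change in $\Lambda$.

\begin{thm}\label{Universality}
Let $\Lambda$ be a local ring, let $S$ be a finitely generated $\Lambda$-algebra, and let $R$ and $M$ be as above.
\begin{enumerate}
\item[(i)] Let $\Lambda\to\Lambda'$ be a flat local homomorphism such that there is a $\Lambda$-algebra homomorphism $S\to\Lambda'$. Then $M$ has a witness of the form $R\to R\otimes_\Lambda\Lambda'\leftarrow Q$, and $\CI_R(M)=0$.
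\item[(ii)] Let $R\to R'\leftarrow Q$ be any witness for $M$. Then $\Lambda'=R'/R_+R'$ is a flat local $\Lambda$-algebra with closed fiber $R'/\fm_RR'$, and there is a $\Lambda$-algebra homomorphism $S\to\Lambda'$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $u_1,\dots,u_e\in\Lambda'$ be the images of $U_1,\dots,U_e$. Localize $\Gamma\otimes_\Lambda\Lambda'$ at the ideal generated by $\fm_{\Lambda'}$ and the variables. Let $D$ be the quotient of this localization by all $g_\alpha$, all $z_\mu^2$, and the elements $f_\alpha-u_\alpha f_0$ for $1\le\alpha\le e$. By Lemma \ref{RingA}(i), applied over $\Lambda'$, the element $f_0$ is regular on $D$ and $D/f_0D=A\otimes_\Lambda\Lambda'$. In $D$ we have
\[
h_l(f_0,\dots,f_e)=f_0^2\,h_l(1,u_1,\dots,u_e)=0 .
\]
So $Q=\mathcal R(D)$ is defined. The element $f_0=y_0y'_0$ is regular on $Q$, and $Q/f_0Q=R\otimes_\Lambda\Lambda'$. The module $M\otimes_\Lambda\Lambda'=Q/y_0Q$ has projective dimension one over $Q$. This proves (i).

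(ii) The assertions about flatness and the closed fiber follow by base change along $R\to R/R_+$. By Lemma \ref{CodimOne} we may assume that $R'=Q/fQ$, where $f$ is a non-zerodivisor and is the product of chosen lifts of $y_0$ and $y'_0$.

Lift to $Q$ the other variables of $\Gamma$, the coefficients $c_{l\alpha\beta}$, and the elements $x_i$, $n_\gamma$, $w$. We keep the same names for the lifts, and we define $X_1,X_2$ over $Q$ by the same formulas. Write $y_\alpha y'_\alpha=fu_\alpha$ with $u_\alpha\in Q$, so that $u_0=1$. By \eqref{Commutator},
\[
[X_1,X_2]=f^2\Omega\quad\text{for a matrix $\Omega$ with}\quad\Omega(0,l^*)=h_l(1,u_1,\dots,u_e).
\]
It suffices to prove that these entries of $\Omega$ vanish in $\Lambda'$.

\smallskip
\textbf{Step 1: The error in the relations.} Put $\delta_i=x_i-X_i$ and $\sigma_i=x_i^2+x_iX_i+X_i^2$. Since $\delta_in=0$ over $R'$, we have $\delta_in=f\varphi_i$ for columns $\varphi_i\in Q^r$. Now $[\delta_1,\delta_2]=f^2\Omega$, and $\sigma_i\delta_i$ is the scalar $x_i^3\in fQ$. Cancelling $f$ gives
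\begin{equation}\label{Error}
\delta_1\varphi_2-\delta_2\varphi_1=f\,\Omega n,\qquad \sigma_i\varphi_i\in Q\cdot n .
\end{equation}
Let $\fn$ be the ideal $N\oplus Bw$ of $R$. Let $Z$ be the kernel of the $R$-linear map
\[
R^r\oplus R^r\longrightarrow R^r\oplus(R/\fn)^r\oplus(R/\fn)^r,\qquad
(v_1,v_2)\longmapsto(\delta_1v_2-\delta_2v_1,\ \sigma_1v_1,\ \sigma_2v_2).
\]
By \eqref{Error} and the flatness of $R\to R'$, the image of $(\varphi_1,\varphi_2)$ over $R'$ is an $R'$-linear combination of elements of $Z$.

\smallskip
\textbf{Step 2: Generators of $Z$.} The map defining $Z$ respects the grading $R=B\oplus N\oplus Bw$, so we can treat the three degrees separately.

In degree $0$, Fact \ref{Cubes} shows that the elements of $Z$ are the pairs $(\delta_1b,\delta_2b)$ with $b\in B^r$. In degree $2$, they are the pairs $(wb_1,wb_2)$ with $b_i\in B^r$ and $\delta_1b_2=\delta_2b_1$.

A pair of degree $1$ has the form $(Y_1n,Y_2n)$ for unique matrices $Y_1,Y_2$ over $A$. There is a formal identity
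\begin{equation}\label{Identity}
\delta_1Y_2-\delta_2Y_1=Y_2\delta_1-Y_1\delta_2-L(Y_1,Y_2).
\end{equation}
It shows that the pair lies in $Z$ exactly when $L(Y_1,Y_2)=0$ over $A$. The entries of $X_1,X_2$ are quadratic forms. So every solution is a sum of solutions represented by matrices over $\Gamma$ whose entries are forms of a single degree $d$.

For such a representative, each entry of $L(Y_1,Y_2)$ can be written in $\Gamma$ as
\begin{equation}\label{Small}
\sum_F p_F\,F,\qquad\text{with $F$ running over the defining quadrics and } p_F\in\Gamma_+ .
\end{equation}
For $d>0$ we can take the $p_F$ to be forms of degree $d$. For $d=0$ the entry is zero by Lemma \ref{Linearized}(i), and we take $p_F=0$.

\smallskip
\textbf{Step 3: Lifting the generators.} Let $\mathfrak b\subseteq Q$ be the ideal generated by the lifts of the variables of $\Gamma$. Take a homogeneous solution as in Step 2, and lift to $Q$ the coefficients of its entries and of the forms $p_F$. The equality \eqref{Small} then holds in the polynomial ring over $Q$, up to $f$ times a form of degree $d+2$. Substitute the lifts of the variables. Each defining quadric becomes an element of $fQ$, so the lifted solution satisfies $L(Y_1,Y_2)\equiv0$ modulo $f\mathfrak b$.

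By Steps 1 and 2 we can therefore write
\begin{equation}\label{Decomposition}
\varphi_i=\delta_ib+Y_in+wb_i+f\psi_i\qquad(i=1,2),
\end{equation}
where $b,b_i,\psi_i\in Q^r$, and $(Y_1,Y_2)$ is now a $Q$-linear combination of lifted homogeneous solutions. Moreover,
\[
\delta_1b_2-\delta_2b_1=fb',\qquad L(Y_1,Y_2)=fL'
\]
for some $b'\in Q^r$ and some matrix $L'$ with entries in $\mathfrak b$. The solutions of positive degree vanish in $\Lambda'$. Hence, by Lemma \ref{Linearized}(i), the images of $Y_1$ and $Y_2$ over $\Lambda'$ are special.

\smallskip
\textbf{Step 4: The second order equation.} Substitute \eqref{Decomposition} into the first equation of \eqref{Error}. Use \eqref{Identity} and $\delta_in=f\varphi_i$, and cancel $f$. The result is
\[
\Omega n=f\Omega b+Y_2\varphi_1-Y_1\varphi_2-L'n+wb'+\delta_1\psi_2-\delta_2\psi_1 .
\]
Pass to $\overline Q=Q/\big(\mathfrak b+(f,x_1,x_2,w)\big)$. There $\delta_i=0$, $L'=0$ and $\varphi_i=Y_in$. So
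\begin{equation}\label{Second}
\big(\Omega+[Y_1,Y_2]\big)\,n=0\quad\text{in }\overline Q^{\,r}.
\end{equation}
The ring $\overline Q$ is flat over $\overline R=R/(A_+,x_1,x_2,w)$, because it equals $R'\otimes_R\overline R$. Furthermore,
\[
\overline R=\Lambda\oplus\bigoplus_\gamma\Lambda n_\gamma,\qquad n_\gamma n_{\gamma'}=0 .
\]
Every linear relation among the $n_\gamma$ over $\overline R$ has its coefficients in the ideal generated by the $n_\gamma$. By flatness the same holds over $\overline Q$, and the quotient of $\overline Q$ by that ideal is $\Lambda'$. Applying this to the rows of \eqref{Second} gives $\Omega=-[Y_1,Y_2]$ over $\Lambda'$. By Step 3 and Lemma \ref{Linearized}(ii), we get $\Omega(0,l^*)=0$ in $\Lambda'$ for $1\le l\le s$. Thus $U_\alpha\mapsto u_\alpha$ defines the required homomorphism $S\to\Lambda'$.
\end{proof}

\subsection{Virtual projective dimension and the closed fibers of witnesses}

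Throughout this subsection $k$ is an arbitrary field, unless otherwise stated. We first show that the second implication in \eqref{Implications} cannot be reversed.

\begin{cor}\label{CorArtinian}
There are an Artinian Gorenstein local $k$-algebra $R$ with residue field $k$ and a cyclic $R$-module $M$ such that
\[
\CI_R(M)=0,\qquad \CIs_R(M)=\vpd_R(M)=\infty .
\]
\end{cor}

\begin{proof}
Take $\Lambda=k[a]/(a^2)$ and $S=\Lambda[U]/(U^2-a)$. The ring $S$ is local and free over $\Lambda$, so $\CI_R(M)=0$ by Theorem \ref{Universality}(i).

Suppose that $M$ has a witness with regular closed fiber. By Theorem \ref{Universality}(ii) there is a flat local $\Lambda$-algebra $\Lambda'$ with regular closed fiber in which $a=u^2$ for some $u$. By Fact \ref{Slicing} we may factor out a lift of a regular system of parameters of the fiber, and so assume $\fm_{\Lambda'}=a\Lambda'$. Then $u\in a\Lambda'$, and $a=u^2=0$ in $\Lambda'$. This contradicts faithful flatness.
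\end{proof}

The next corollary settles the remaining parts of Question \ref{QuestionOne}.

\begin{cor}\label{CorLocalization}
There are a one-dimensional Gorenstein local ring $R$, essentially of finite type over $k$, a cyclic $R$-module $M$ and a prime $\fp$ such that
\[
\vpd_R(M)<\infty,\qquad \vpd_{R_\fp}(M_\fp)=\infty,\qquad \CIs_{R_\fp}(M_\fp)<\infty .
\]
\end{cor}

\begin{proof}
Take $\Lambda=k[a]_{(a)}$ and $S=\Lambda[U]/(U^2+U-a)$. We have $\widetilde R=R\otimes_\Lambda\widetilde\Lambda$, and $U^2+U-a$ has a root in $\widetilde\Lambda$ by Hensel's lemma. So $\vpd_R(M)<\infty$ by Theorem \ref{Universality}(i).

Let $\fp=R_+$. Then $R_\fp=R\otimes_\Lambda k(a)$ is the ring attached to the same equation over $k(a)$. It is Artinian with infinite residue field, so $\widetilde{R_\fp}=R_\fp$. A root of $U^2+U-a$ in $k(a)$ would be a polynomial in $a$, which is impossible for degree reasons. Hence $\vpd_{R_\fp}(M_\fp)=\infty$ by Theorem \ref{Universality}(ii). The equation has a root in a quadratic extension field of $k(a)$, and this gives a witness for $M_\fp$ whose closed fiber is a field.
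\end{proof}

We turn to the closed fibers in Question \ref{QuestionTwo}. We use Grothendieck's theorem that every line bundle on the punctured spectrum of a local complete intersection of dimension at least four is trivial \cite[Expos\'e XI, Th\'eor\`eme 3.13]{SGA}.

\begin{cor}\label{CorNonCI}
There are a four-dimensional complete Gorenstein local $k$-algebra $R$ and a cyclic $R$-module $M$ with $\CI_R(M)=0$ such that no witness for $M$ has a complete intersection closed fiber.
\end{cor}

\begin{proof}
Let $S_0=k[H]/I_2(H)$, where $H$ is a generic $2\times3$ matrix. This ring is Cohen--Macaulay of dimension four \cite[Theorem 7.3.1]{BH}. Let $a_1,\dots,a_4$ be a homogeneous system of parameters. Put $\Lambda=k[[a_1,\dots,a_4]]$ and $S=S_0\otimes_{k[a_1,\dots,a_4]}\Lambda$. Then $S$ is local, and finite and free over $\Lambda$, so $\CI_R(M)=0$.

Suppose that $M$ has a witness with complete intersection closed fiber. The ring $\Lambda'$ of Theorem \ref{Universality}(ii) is then a complete intersection, because it is flat over a regular ring with such a fiber \cite[Remark 2.3.5]{BH}. Complete $\Lambda'$ and localize at a minimal prime of $(a_1,\dots,a_4)$. We obtain a four-dimensional complete intersection $\Lambda''$ that is an $S$-algebra, and in which the entries of $H$ generate an $\fm_{\Lambda''}$-primary ideal.

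On the punctured spectrum of $\Lambda''$, the entries of $H$ generate the unit ideal and its $2\times2$ minors vanish. So the image of $H$ there is a line bundle, which is trivial by Grothendieck's theorem. The ring of global sections of the punctured spectrum is $\Lambda''$, since the depth is at least two. Hence $H=(v_iv'_j)$ for some $v_1,v_2,v'_1,v'_2,v'_3\in\Lambda''$. The ideals $(v_1,v_2)$ and $(v'_1,v'_2,v'_3)$ both contain an $\fm_{\Lambda''}$-primary ideal. Each has fewer than four generators, so each is the unit ideal by Krull's height theorem. Then the entries of $H$ generate the unit ideal, a contradiction.
\end{proof}

Combining Theorem \ref{Universality} with Corollary \ref{CorFinite} gives the following.

\begin{cor}\label{CorSmallCM}
Let $S$ be a complete local domain whose residue field has characteristic zero or is $F$-finite. There are a complete Gorenstein local ring $R$ and a cyclic $R$-module $M$ such that $\CI_R(M)<\infty$ if and only if some non-zero module-finite $S$-algebra is a maximal Cohen--Macaulay $S$-module.
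\end{cor}

\begin{proof}
Choose a complete regular local subring $\Lambda\subseteq S$, with the same residue field, over which $S$ is finite \cite[Theorem 29.4]{Mat}, and form $R$ and $M$. A non-zero finite $S$-module is maximal Cohen--Macaulay exactly when it is free over $\Lambda$. If an algebra as in the statement exists, apply Theorem \ref{Universality}(i) to one of its local factors. Conversely, if $\CI_R(M)<\infty$, then Corollary \ref{CorFinite} gives a witness with $R'$ finite and free over $R$. By Theorem \ref{Universality}(ii), $R'/R_+R'$ is an $S$-algebra that is finite and free over $\Lambda$.
\end{proof}

Finally, we take $\Lambda$ to be a field.

\begin{cor}\label{CorPoints}
Let $k$ be infinite, let $S$ be a finitely generated $k$-algebra, and form $R$ and $M$ with $\Lambda=k$. Then $\CI_R(M)<\infty$ if and only if $S\neq0$, while $\vpd_R(M)<\infty$ if and only if $S$ has a $k$-rational point.

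In particular, for $k=\mathbb F_p(t)$ with $p$ odd, no algorithm decides whether a given cyclic module over a given finite-dimensional Gorenstein local $k$-algebra has finite virtual projective dimension.
\end{cor}

\begin{proof}
Here $\widetilde R=R$, and a non-zero $k$-algebra maps to an extension field of $k$. So both equivalences follow from Theorem \ref{Universality}. The multiplication table of $R$ and the element $y_0$ can be computed from equations for $S$. By Pheidas \cite{Ph}, no algorithm decides the solvability of polynomial equations over $\mathbb F_p(t)$ for odd $p$.
\end{proof}

\end{document}
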